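# A short proof that bounded Zariski denominators are equivalent to bounded negativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Pokora and Schmitz proved that a smooth projective surface has bounded Zariski denominators if and only if it has bounded negativity. We prove the harder implication in two short steps, by squaring the class $C/C^2$ of a negative curve. The proof needs no auxiliary lemmas and improves their bound $d\cdot d!\cdot|\Delta|$ to $d^2|\Delta|$. The new bound is attained for every prime $d$, by a surface in characteristic $d$.

## 1. The theorem

Let $X$ be a smooth projective surface over an algebraically closed field of any characteristic. Curves are reduced and irreducible, and divisors are integral unless stated otherwise. The group $\operatorname{Num}(X)$ of divisors modulo numerical equivalence is free of finite rank $\rho$. Fix a basis, let $G$ be its intersection matrix, and put $\Delta=\det G\neq0$.

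By Zariski [Z] and Fujita [F], every pseudo-effective divisor $D$ is uniquely a sum $D=P+N$ of $\mathbb Q$-divisors such that:

- $P$ is nef;
- $N=\sum a_iN_i$ with $a_i>0$ and distinct curves $N_i$ whose intersection matrix is negative definite ($N=0$ is allowed);
- $P\cdot N_i=0$ for all $i$.

The *Zariski denominators* of $X$ are the denominators of the $a_i$ in lowest terms, as $D$ runs over all pseudo-effective divisors.

**Theorem.** *The Zariski denominators of $X$ are bounded if and only if the self-intersections of curves on $X$ are bounded below. More precisely, let $b$ and $d$ be positive integers.*

**(a)** *If all Zariski denominators are at most $d$, then $C^2\ge -d^2|\Delta|$ for every curve $C$.*

**(b)** *If $C^2\ge -b$ for every curve $C$, then all Zariski denominators are at most $b^{\rho-1}$.*

### Earlier proofs

The equivalence is the main theorem of Bauer, Pokora and Schmitz [BPS]. They prove (b), and they prove (a) with $d\cdot d!\cdot|\Delta|$ in place of $d^2|\Delta|$. Most of the work lies in (a), where they argue in four stages.

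1. They apply the hypothesis to the primitive class on the ray of $C$, which bounds the divisibility of $C$.
2. Using the adjugate of $G$, they deduce that an integer dividing $A\cdot C$ for all ample $A$ divides $d!\,\Delta$ (Lemma 2.5).
3. By a contradiction argument with the prime powers dividing $C^2$, they find a single ample $A$ such that $\gcd(C^2,A\cdot C)$ divides $d!\,\Delta$ (Lemma 2.4).
4. They apply the hypothesis a second time, to $A+mC$.

This method is reused for irreducible symplectic varieties in [KMPP], with the same factorial bound. It is adapted to volume denominators in [BHKN].

The shortest earlier argument I know is in Harbourne's notes [H], and gives $C^2\ge-d^2$. It also applies the hypothesis twice: to $A+mC$, and to $C/g$, where $g=\gcd(C^2,A\cdot C)$. It therefore needs $C/g$ to be an integral class. This can be arranged when $|\Delta|=1$, as on blow-ups of the plane, but not in general. Indeed, Harbourne, Pokora and Tutaj-Gasińska found a surface with $d=1$ and a curve with $C^2=-2$ [HPT, Theorem A]. Their Theorem B treats the case $d=|\Delta|=1$.

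### What is new

The new observation is that **the class $C/C^2$ has square $1/C^2$**. Its intersection numbers with ample divisors are, modulo $\mathbb Z$, coefficients of Zariski decompositions. If their denominators are bounded, then $C/C^2$ lies in a lattice independent of $C$. So the denominator of its square, which is $|C^2|$, is bounded too.

There is thus no need to bound the divisibility of $C$ or any greatest common divisor. The primitive class and Lemmas 2.4 and 2.5 of [BPS] disappear, and the hypothesis is applied once per curve. The argument works on every surface and removes the factorial.

I keep two things from [BPS]: the test divisor $A+mC$, and the use of Cramer's rule. The proof of (b) is essentially theirs, without the eigenvalue computation or the Hodge index theorem. For $d=1$, Step 1 below amounts to the divisibility $C^2\mid C\cdot D$ found by Li [L].

## 2. Proof of the theorem

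**Proof of (a).** Let $C$ be a curve with $C^2=-n<0$, and put $u=C/n$. As $D$ runs over all divisors, the numbers $D\cdot u$ form a subgroup of $\frac1n\mathbb Z$ containing $C\cdot u=-1$. This subgroup is therefore $\frac1q\mathbb Z$ for some positive integer $q$.

*Step 1: $q\le d$.* Choose a divisor $A$ with $A\cdot u=1/q$, and add to it a large multiple of $nH$, where $H$ is ample. Now $A$ is ample, and $\alpha=A\cdot u>0$ still has denominator $q$. For an integer $m>\alpha$,
$$
A+mC=(A+\alpha C)+(m-\alpha)C
$$
is a Zariski decomposition, because $A+\alpha C$ has degree zero on $C$ and positive degree on every other curve. The coefficient $m-\alpha$ has denominator $q$, so $q\le d$.

*Step 2: $n$ divides $q^2\Delta$.* The intersection numbers of $qu$ with the basis of $\operatorname{Num}(X)$ form an integer vector $x$. The coordinate vector of $qu$ is $G^{-1}x$, so Cramer's rule gives
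$$
-\frac{q^2}{n}=(qu)^2=x^{\mathsf T}G^{-1}x\in\frac1\Delta\,\mathbb Z .
$$

Hence $n\le q^2|\Delta|\le d^2|\Delta|$. ∎

**Proof of (b).** Let $D$ have negative part $\sum_{i=1}^r a_iN_i\ne0$, and let $M$ be the positive definite integer matrix $(-N_i\cdot N_j)$. The vector $Ma=(-D\cdot N_j)_j$ is integral. By Cramer's rule, $\det M$ is a common denominator of the $a_i$.

Since $M$ is positive definite, the classes $N_i$ are linearly independent and their span contains no ample class. Thus $r\le\rho-1$. The determinant of a positive definite matrix is at most the product of its diagonal entries (Hadamard's inequality). Hence $\det M\le b^r\le b^{\rho-1}$. ∎

This completes the proof. Since $d^2\le d\cdot d!$, it gives both quantitative statements of [BPS], namely Theorems 2.2 and 2.3 there.

**Remark.** In Step 1 we may take $A$ effective, so (a) needs its hypothesis only for big effective divisors. In Step 2 we may replace $|\Delta|$ by the least positive integer $e$ for which $eG^{-1}$ is integral. This is the exponent of the discriminant group of $\operatorname{Num}(X)$.

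## 3. The bound in (a) is attained

This section is not needed for the theorem. It shows that the exponent $2$ cannot be lowered in a bound valid in all characteristics. I make no such claim for characteristic zero alone. The surfaces come from the construction of Tango [T] and Raynaud [R].

**Proposition.** *Over every algebraically closed field of characteristic $p>0$ there is a smooth projective surface with $|\Delta|=1$, with all Zariski denominators at most $p$, and with a curve $C$ such that $C^2=-p^2$.*

**Proof.** Let $U$ be the smooth affine curve $x^p-x=y^{2p+1}$, and let $B$ be its smooth completion. This Artin–Schreier curve has one point $\infty$ outside $U$, and the divisor of $\mathrm dy$ is $(2p(p-1)-2)\,\infty$ [S, Proposition 6.4.1]. In particular, $y$ is not a $p$-th power, and $\mathrm dy$ vanishes to order at least $p$ at $\infty$.

Let $t$ be a local parameter at $\infty$. In the Laurent expansion of $y$, every exponent less than $p$ that occurs is then divisible by $p$. So
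$$
y=h^p+t^pz,
$$
where $h$ is a polynomial in $t^{-1}$ and $z$ is regular at $\infty$. Choose a neighbourhood $V$ of $\infty$ on which $t$ and $z$ are regular and $t$ vanishes only at $\infty$.

Glue $U\times\mathbb P^1$ and $V\times\mathbb P^1$, with fibre coordinates $w$ and $v$, by $w=h+tv$. The result is a ruled surface $X\to B$. Let $S$ be the section $w=v=\infty$, and let $F$ be the fibre over $\infty\in B$. Then $S,F$ is a basis of $\operatorname{Num}(X)$ with $S\cdot F=1$ and $F^2=0$ [Ha, Proposition V.2.3]. Hence $\Delta=-1$.

We have
$$
w^p-y=t^p(v^p-z).
$$
So the equations $w^p=y$ and $v^p=z$ define an effective divisor $C$ that contains no fibre and satisfies $C\cdot S=0$ and $C\cdot F=p$. It is reduced and irreducible, because $y$ is not a $p$-th power. The displayed function has divisor $C-pS+pF$. Therefore $C\sim p(S-F)$, which gives $S^2=1$ and $C^2=-p^2$.

Any other curve $\Gamma\equiv\lambda S+\mu F$ has $\lambda=\Gamma\cdot F\ge0$ and $p\mu=\Gamma\cdot C\ge0$. Hence $\Gamma^2=\lambda^2+2\lambda\mu\ge0$. The negative part of a pseudo-effective divisor $D$ is thus either $0$ or $aC$, where
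$$
a=\frac{D\cdot C}{C^2}=-\frac{D\cdot(S-F)}{p}\in\frac1p\,\mathbb Z .
$$
So all Zariski denominators are at most $p$. ∎
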